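\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\chieff}{\chi_{\mathrm{eff}}}
\newcommand{\Pf}{P_{\mathrm{false}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The anti-aligned spin of GW191109: bounds for glitches of any morphology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective spin of GW191109 is negative with 99.9\% credibility if the overlapping glitch is modeled as slow scattered light, but with only 70\% if it is modeled with wavelets.
We quantify how much unmodeled noise the first result can tolerate, with no assumption about the shape of that noise.
Suppose an analysis ignores a glitch of signal-to-noise ratio (SNR) $\rho$ that is independent of the signal.
We prove, over an explicit range of $b$ and $\rho$, that the prior-averaged probability of favoring the wrong spin sign by a Bayes factor of at least $b$ is at most $\Phi(\rho-\sqrt{2\ln[b/\vartheta(\rho)]})$, where $\Phi$ is the normal distribution function and $\vartheta(\rho)=\sum_{k\in\mathbb Z}e^{-k^2\rho^2/2}$.
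The bound holds for any waveform model and prior, uses no high-SNR expansion, and is optimal up to the factor $\vartheta$, which is $1.02$ at $\rho=3$.
We also find the optimal bound for errors that depend on the signal or on the modeled glitch.
For GW191109, the probability of a spurious result stays below 5\% under any additional independent glitch with $\rho\le2$, or any error in the scattering model with $\rho\le1.44$.
For any independent glitch population it is at most $0.003+0.04\langle\rho^2\rangle$.
We further show that the wavelet result rises from 70\% to about 95\% or more if the prior expects at most $0.01$ wavelets in the analysis window.
These results remove the dependence on glitch morphology, but they do not settle the spin of GW191109, which still depends on the unmeasured abundance of weak glitches.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
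%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

GW191109\_010717 (hereafter GW191109) is a merger of black holes of about $65\,M_\odot$ and $47\,M_\odot$ whose effective spin $\chieff$ appears to be negative~\cite{GWTC3}.
Such a system is difficult to produce through isolated binary evolution, so the measurement points to dynamical assembly~\cite{Zhang}.
It also carries weight in population studies.
In a recent analysis of the fifth gravitational-wave (GW) catalog, it is the event most likely to belong to a negative-$\chieff$ subpopulation~\cite{Alvarez}.

The measurement relies on LIGO Livingston (LLO) data that contain a scattered light glitch~\cite{Davis}.
Udall \textit{et al.}~\cite{Udall} traced it to excess power near $36\,$Hz and inferred the signal and the glitch together.
A physical model of slow scattering~\cite{UdallDavis} gave $\chieff<0$ with 99.9\% credibility, while the wavelet model of \textsc{BayesWave}~\cite{BayesWave} gave 70\%.
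They concluded that the negative spin is secure provided that slow scattering is the only non-Gaussian noise present.
Two possibilities remained open: the scattering model could be inaccurate, or a second transient could be present.

Later studies have added further models.
Cheung \textit{et al.}~\cite{Cheung} let the number of scattering arches vary and found slightly more support for negative $\chieff$.
Kumar \textit{et al.}~\cite{Kumar} also recovered anti-aligned spins in a study of systematic errors.
Other work has introduced new glitch models and likelihoods~\cite{Malz,Hoy,Sasli}.
At the same time, simulations show that glitches can bias spin inference~\cite{Lecoeuche}, even at a signal-to-noise ratio (SNR) $\rho\lesssim5$ that is too low for them to be flagged~\cite{Udall2}.
Each of these results applies to a chosen family of noise models or glitches.
Analytic treatments of a general perturbation~\cite{Cutler,Seymour} rely on expanding about a best-fit waveform, which cannot describe a bimodal posterior.
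We know of no result that limits the effect of \emph{every} glitch of a given SNR on a measurement like this one.

In Sec.~\ref{sec:bounds} we derive such a limit.
We consider the probability $\Pf$ that an aligned-spin binary is reported as anti-aligned with a Bayes factor of at least $b$.
Our main result is that, for a glitch of SNR $\rho$ that is independent of the signal, the worst case over all morphologies, waveform models, and priors obeys
\begin{multline}
\Phi\Big(\rho-\sqrt{2\ln b}\Big)\le\sup\Pf\\
\le\Phi\Big(\rho-\sqrt{2\ln[b/\vartheta(\rho)]}\Big)
\label{eq:headline}
\end{multline}
in the range stated in Result~2.
Here $\Phi$ is the standard normal distribution function and
\begin{equation}
\vartheta(\rho)=\sum_{k=-\infty}^{\infty}e^{-k^2\rho^2/2}\,,
\end{equation}
which equals $1.27$, $1.02$, and $1.0007$ at $\rho=2$, $3$, and $4$.
In words, a Bayes factor $b$ is worth about $\sqrt{2\ln b}$ standard deviations, and a glitch can remove at most $\rho$ of them.

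The closest precedents are in statistics.
Without a glitch, Markov's inequality gives $\Pf\le1/b$, and Royall~\cite{Royall} obtained $\Phi(-\sqrt{2\ln b})$ for two simple Gaussian hypotheses.
Following Eldan and Lee~\cite{Eldan}, Gozlan \textit{et al.}~\cite{Gozlan} proved an inequality that gives the same value whenever the true hypothesis consists of a single waveform.
The effect of a fixed shift on a Gaussian probability is controlled by the Neyman--Pearson lemma, as in robustness certificates for classifiers~\cite{Cohen}.
However, $\chieff>0$ comprises a continuum of waveforms, and for such hypotheses the improvement over Markov's inequality is false in general (App.~\ref{app:sharp}).
The new step is to show that it is restored in the presence of an independent glitch.

In Sec.~\ref{sec:event} we apply these bounds to GW191109 and give a quantitative tolerance for each of the two open possibilities.
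We also extend the wavelet result of Ref.~\cite{Udall} from one glitch prior to a class of priors.
We conclude in Sec.~\ref{sec:conclusion}.
We perform no new sampling or simulations, and every number is either quoted from the literature or follows from a closed-form expression.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modeled and unmodeled noise}\label{sec:setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We distinguish between what an analysis assumes (Sec.~\ref{sec:reference}) and what the data contain (Sec.~\ref{sec:truth}).
The published results that we use are listed in Sec.~\ref{sec:inputs}.

\subsection{The reference analysis}\label{sec:reference}

We treat the whitened data from all detectors as a vector $d\in\mathbb R^D$.
The noise-weighted inner product $(\cdot|\cdot)$ is then Euclidean, and the norm of a waveform is its optimal SNR.
The Gaussian noise $n$ has the standard normal density $\gamma_D$, and we write $\varphi=\gamma_1$.

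The analysis assumes $d=m+n$, where $m=h+s$ is the sum of the signal $h$ and any modeled glitch $s$.
Let $\nu_+$ and $\nu_-$ be the prior distributions of $m$ given $\chieff>0$ and $\chieff<0$.
The evidences and the Bayes factor are
\begin{equation}
Z_\pm(d)=\int\gamma_D(d-m)\,\nu_\pm(\dd m)\,,\quad
B(d)=\frac{Z_-(d)}{Z_+(d)}\,.
\end{equation}
With isotropic spin priors the two signs are equally likely, so $B$ is also the posterior odds.
We assume nothing about $\nu_\pm$ except that they are probability distributions.
Spin precession, higher-order modes, and transdimensional glitch models are therefore all included.

\subsection{The unmodeled glitch}\label{sec:truth}

Suppose that the binary has $\chieff>0$ and that the data are in fact
\begin{equation}
d=m+n+g\,,\qquad m\sim\nu_+\,,
\end{equation}
where $g$ is absent from the analysis.
We assume throughout that $n$ is independent of the pair $(m,g)$.
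We study
\begin{equation}
\Pf=\Pr[B(d)\ge b]\,.
\end{equation}
When $b$ is the observed Bayes factor, $\Pf$ is the $p$-value of the explanation ``aligned spins plus a glitch,'' averaged over the aligned-spin prior.
It is the fraction of spurious results that an arbitrarily large injection campaign would find.
It is not a posterior probability.

There are two cases.
An error in the scattering model or in the waveform approximant generally depends on $m$.
A second transient with an unrelated cause is independent of $m$.

\subsection{Published inputs}\label{sec:inputs}

We take the following from Ref.~\cite{Udall}.
\begin{enumerate}
\item Marginalizing over slow scattering gives $\chieff<0$ at 99.9\% credibility with both \textsc{NRSur7dq4} and \textsc{IMRPhenomXPHM}. We therefore set $b=999$.
\item The scattering in LIGO Hanford does not overlap the signal, and removing the Hanford data below $40\,$Hz leaves the credibility unchanged. As in Refs.~\cite{Udall,Cheung}, we assume that this glitch does not affect $B$, and we do not count it in $g$.
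\item In the wavelet analysis, a fraction $f_+\approx0.30$ of the posterior has $\chieff>0$. A fraction $f_0\approx0.06$ has no LLO wavelets, and those samples are reported to have strongly negative $\chieff$.
\end{enumerate}
We regard the noise spectra and the priors of those analyses as fixed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding the impact of a glitch}\label{sec:bounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $E=\{x:B(x)\ge b\}$.
This set is closed, because $Z_\pm$ are continuous and positive.

\subsection{Errors that depend on the signal}\label{sec:dependent}

\textbf{Result 1.}
\textit{Let $b>2$ and define $z_b$ by $\Phi(-z_b)=1/b$.
If $\|g\|\le\rho$, with any dependence of $g$ on $m$, then}
\begin{equation}
\Pf\le G_b(\rho)\equiv\Phi(\rho-z_b)\,.
\label{eq:G}
\end{equation}
\textit{No smaller function of $b$ and $\rho$ has this property.}

The inequality combines standard tools.
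Let $p(m)$ be the probability that $m+n\in E$ for given $m$.
Its prior average is
\begin{equation}
\int p\,\dd\nu_+=\int_EZ_+\,\dd x\le\frac1b\int_EZ_-\,\dd x\le\frac1b\,.
\end{equation}
By the Neyman--Pearson lemma, among sets of Gaussian probability $p$, a half-space normal to $g$ has the largest probability after a shift by $g$.
Given $m$ and $g$, the probability that $d\in E$ is thus at most $\Phi(\Phi^{-1}(p)+\rho)$.
The derivative of this expression with respect to $p$ is $\exp[-\rho\,\Phi^{-1}(p)-\rho^2/2]$, which is positive and nonincreasing.
Jensen's inequality then gives Eq.~\eqref{eq:G}.
We prove optimality in App.~\ref{app:sharp}.

\subsection{Independent glitches}\label{sec:independent}

The worst case in App.~\ref{app:sharp} uses a different glitch for each possible signal.
An independent glitch cannot adapt in this way, and it obeys a stronger bound.

\textbf{Result 2.}
\textit{Let $b\ge36$ and $\rho\ge1$, define}
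\begin{equation}
a=\sqrt{2\ln[b/\vartheta(\rho)]}\,,
\label{eq:a}
\end{equation}
\textit{and suppose that $\rho\le2a-1$.
If $g$ is independent of $m$ and $\|g\|=\rho$, then}
\begin{equation}
\Pf\le F_b(\rho)\equiv\Phi(\rho-a)\,.
\label{eq:F}
\end{equation}
\textit{There are priors and a glitch for which $\Pf=\Phi(\rho-\sqrt{2\ln b})$.}

The idea is to slice data space into lines parallel to the glitch.
On each line we use the condition $Z_-\ge bZ_+$ only at a few well-separated points, instead of integrating it over all of $E$.
We need two elementary facts, proved in App.~\ref{app:lemmas}.

\textbf{Lemma 1.}
\textit{Under the conditions of Result~2, there are constants $\alpha\ge0$ and $\lambda\ge1$ such that}
\begin{equation}
\Phi(\rho-u)\le\alpha+\lambda e^{-u^2/2}\quad\text{for all }u\ge0\,,
\label{eq:tangent}
\end{equation}
\textit{with equality at $u=a$.}

\textbf{Lemma 2.}
\textit{If the points of a finite set $S\subset\mathbb R$ are at least $\rho$ apart, then for every $y$}
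\begin{equation}
\sum_{t\in S}e^{-(t-y)^2/2}\le\vartheta(\rho)\,.
\label{eq:comb}
\end{equation}

\subsubsection{Reduction to a line}

By independence we can condition on $g$ without changing the distribution of $m+n$.
Write $g=\rho e$ with $e$ a fixed unit vector.
The data then have density $Z_+(x-\rho e)$.

Decompose $x=te+x_\perp$ and $m=ye+m_\perp$, and fix $x_\perp$.
Along this line the evidences are
\begin{equation}
q_\pm(t)\equiv Z_\pm(te+x_\perp)=\int\varphi(t-y)\,\sigma_\pm(\dd y)\,,
\end{equation}
where $\sigma_\pm$ is the distribution of $y$ under the weighted measure $\gamma_{D-1}(x_\perp-m_\perp)\,\nu_\pm(\dd m)$.
Let $M_\pm(x_\perp)$ be the total mass of $\sigma_\pm$.
Then
\begin{equation}
\int M_\pm(x_\perp)\,\dd x_\perp=1\,.
\label{eq:mass}
\end{equation}
For $L>0$, let $A$ be the compact set of $t\in[-L,L]$ at which $q_-(t)\ge b\,q_+(t)$.

\subsubsection{Choice of points}

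Set $t_1=\min A$, and let $t_{j+1}$ be the smallest element of $A$ that is at least $t_j+\rho$, stopping when there is none.
The resulting set $S\subset A$ is finite, and it is empty if $A$ is.
Its points are at least $\rho$ apart, and
\begin{equation}
A\subset\bigcup_j\,[t_j,t_j+\rho)\,.
\end{equation}

Take any $y$.
Let $c$ be the distance from $y$ to the nearest point of $S$ at or below it, and $u$ the distance to the nearest point above it.
A distance is infinite if there is no such point.
Then $A\subset(-\infty,y-c+\rho)\cup[y+u,\infty)$, and so
\begin{align}
\int_A\varphi(t-y-\rho)\,\dd t
&\le\Phi(-c)+\Phi(\rho-u)\nonumber\\
&\le e^{-c^2/2}+\alpha+\lambda e^{-u^2/2}\nonumber\\
&\le\alpha+\lambda\sqrt{2\pi}\sum_{t\in S}\varphi(t-y)\,.
\label{eq:cover}
\end{align}
The second line uses the Gaussian tail bound and Lemma~1.
The third uses $\lambda\ge1$ and the fact that $c$ and $u$ refer to different points of $S$.

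\subsubsection{Exchange of hypotheses}

We integrate Eq.~\eqref{eq:cover} against $\sigma_+$, use $q_+\le q_-/b$ on $S$, and apply Lemma~2 inside the integral that defines $q_-$:
\begin{align}
\int_Aq_+(t-\rho)\,\dd t
&\le\alpha M_++\lambda\sqrt{2\pi}\sum_{t\in S}q_+(t)\nonumber\\
&\le\alpha M_++\frac{\lambda\sqrt{2\pi}}{b}\sum_{t\in S}q_-(t)\nonumber\\
&\le\alpha M_++\frac{\lambda\,\vartheta(\rho)}{b}\,M_-\,.
\end{align}
The last line depends on neither $S$ nor $L$.
Letting $L\to\infty$ and integrating over $x_\perp$ with Eq.~\eqref{eq:mass} gives
\begin{equation}
\Pf\le\alpha+\frac{\lambda\,\vartheta(\rho)}{b}
=\alpha+\lambda e^{-a^2/2}=\Phi(\rho-a)\,,
\end{equation}
which is Eq.~\eqref{eq:F}.

For the example, let $a_0=\sqrt{2\ln b}$.
Let $\nu_+$ and $\nu_-$ be concentrated on two waveforms $m_0$ and $m_0+a_0e$, and take $g=\rho e$.
Then $\ln B=a_0[\rho+(n|e)]-a_0^2/2$.
This is at least $\ln b$ exactly when $(n|e)\ge a_0-\rho$, which has probability $\Phi(\rho-a_0)$.
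This completes the proof of Result~2.

\subsection{Glitch populations}\label{sec:population}

Real glitches have a range of SNRs, including zero when none occurs.
We extend $F_b$ by setting it equal to $G_b$ outside the range of Result~2.
Conditioning on $g$ shows that any population independent of $m$ obeys
\begin{equation}
\Pf\le\langle F_b(\|g\|)\rangle\,,
\label{eq:average}
\end{equation}
where the brackets denote the population average.
In App.~\ref{app:quadratic} we show that $F_{999}(\rho)\le0.003+0.04\rho^2$ for all $\rho$, which gives the following.

\textbf{Result 3.}
\textit{For $b=999$ and any glitch population independent of $m$,}
\begin{equation}
\Pf\le0.003+0.04\,\langle\rho^2\rangle\,,
\label{eq:power}
\end{equation}
\textit{where $\langle\rho^2\rangle$ is the mean of $\|g\|^2$.}

The morphology, rate, and amplitude distribution thus enter through a single number.
The slope is nearly optimal.
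In the two-waveform example, a glitch of SNR $4.3$ that occurs with probability $\eta$ gives $\Pf\ge\eta\,\Phi(0.58)>0.038\langle\rho^2\rangle$.
At fixed average power, the most harmful glitches therefore have an SNR of about $4.3$, just below the level at which they are flagged~\cite{Udall2}.

\subsection{Distant glitches and other priors}\label{sec:extensions}

Glitch power that does not overlap the model need not be counted.
Suppose that each glitch is split as $g=g_1+g_2$, where $|(g_2|m-m')|\le\delta$ for all $m$ and $m'$ in the prior.
Adding $g_2$ to the data multiplies the likelihood of $m$ by $e^{(g_2|m)}$, up to a factor common to all $m$.
It therefore changes $B$ by at most a factor $e^\delta$.
Results~1 and~2 then apply with $\rho=\|g_1\|$ and with $be^{-\delta}$ in place of $b$.
The case $\delta=0$ is the observation of Ref.~\cite{Hourihane} that such glitches leave the posterior unchanged.

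The aligned-spin binaries also need not follow the analysis prior.
If their distribution is at most $C\nu_+$, its evidence is at most $CZ_+$, and the same results apply with $b/C$ in place of $b$.

Finally, the bounds do not rely on the many undetectably quiet signals in a broad prior.
They also hold when both priors are restricted to a fixed region of mass and distance.
This leaves the prior odds equal, and the restricted Bayes factor is at least $B$ times the fraction of the anti-aligned posterior inside the region.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Implications for GW191109}\label{sec:event}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Departures from slow scattering}

\begin{table}
\begin{tabular}{|c|c|c|c|}
\hline
SNR & Dependent error & \multicolumn{2}{c|}{Independent glitch}\\
$\rho$ & Optimal bound & Upper bound & Example\\ \hline\hline
1 & 1.8\% & 0.69\% & 0.33\%\\ \hline
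2 & 13.8\% & 4.9\% & 4.3\%\\ \hline
3 & 46.4\% & 23.9\% & 23.7\%\\ \hline
4 & 81.9\% & 61.2\% & 61.2\%\\ \hline
5 & 97.2\% & 90.0\% & 90.0\%\\ \hline
\end{tabular}
\caption{Worst-case probability that an aligned-spin binary is reported as anti-aligned with at least 99.9\% credibility, given unmodeled noise of SNR $\rho$.
The columns give Eq.~\eqref{eq:G}, Eq.~\eqref{eq:F}, and the two-waveform example.
The true worst case for an independent glitch lies between the last two columns.}
\label{tab:bounds}
\end{table}

Table~\ref{tab:bounds} evaluates the bounds for $b=999$.
The scattering arches, including the one at $36\,$Hz, are part of the model and do not count toward $\rho$.

We first consider an inaccurate scattering model.
Suppose that the true scattering differs from a draw of the model by a waveform of SNR at most $\rho$, for instance because the motion is not harmonic.
Since $z_b=3.09$, Result~1 gives $\Pf<5\%$ for $\rho\le1.44$.
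The same tolerance applies to the sum of this error, any waveform error, and any other glitch.

We next consider a second transient.
The function $F_b$ increases over the range of Result~2 (App.~\ref{app:lemmas}), and $G_b(1)<F_b(2)$.
Hence $\Pf<5\%$ for every independent glitch with $\rho\le2$.
This holds even if the glitch is always present and has the most harmful shape, time, and phase.
The standard argument of Result~1 would allow 13.8\% here.
Louder glitches are covered by Result~3, which keeps $\Pf$ below 5\% for any population with $\langle\rho^2\rangle\le1.17$.

The tolerance depends only logarithmically on the inputs.
If the quoted 99.9\% is a rounding of 99.85\%, it falls from $\rho=2$ to about $1.9$.
For an aligned-spin population with $C=5$ in Sec.~\ref{sec:extensions}, it is about $1.4$.

The last column of Table~\ref{tab:bounds} shows where this approach ends.
At $\rho=3.72$ the worst case reaches 50\%, so no argument based only on $b$ and $\rho$ can protect GW191109 against such a glitch.
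Equation~\eqref{eq:headline} also determines what a future event would need.
To guarantee $\Pf\le5\%$ against every independent glitch with $\rho\le5$, the condition
\begin{equation}
\ln b\ge22.1
\label{eq:threshold}
\end{equation}
is sufficient, while $\ln b=22.0$ is not.
GW191109 has $\ln b=6.9$.

\subsection{Wavelet glitch priors}\label{sec:wavelets}

For the wavelet model we can also bound the posterior probability given the actual data.
The 70:30 split of Ref.~\cite{Udall} uses a uniform prior on the number of wavelets $N$, under which one wavelet is as likely as none.
We vary this prior within a density-ratio class~\cite{DeRobertis}.

Consider any prior on the LLO wavelets with density $w$ relative to the original one.
Rescale $w$ so that $w=1$ for $N=0$, and suppose that $w\le r$ for every configuration with $N\ge1$.
The new posterior is the original one reweighted by $w$.
Let $\epsilon$ be the fraction of the $N=0$ posterior that has $\chieff>0$.
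After reweighting, the anti-aligned mass is at least $(1-\epsilon)f_0$ and the aligned mass is at most $\epsilon f_0+rf_+$.
Therefore
\begin{equation}
P(\chieff<0\,|\,d)\ge\frac{1-\epsilon}{1+rf_+/f_0}\approx\frac{1}{1+5r}\,.
\label{eq:wavelet}
\end{equation}
The inequality is exact.
The last form uses the rounded fractions of Sec.~\ref{sec:inputs} and $\epsilon\approx0$.

For example, let the wavelets form a Poisson process, truncated at the original maximum $N$, whose intensity is at most $\mu$ times the original single-wavelet prior.
For $\mu\le2$ and $N\ge1$ we have $w\le\mu^N/N!\le\mu$, so we can take $r=\mu$.
The anti-aligned mode then has a probability of about 95\% or more when $\mu\le0.01$, with no cut on the wavelet SNR.
Conversely, the aligned mode can retain 30\% of the posterior only if $\mu\gtrsim0.085$.

Equation~\eqref{eq:wavelet} concerns the wavelet model alone, in which the wavelets must also describe the scattering.
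A model with both arches and wavelets would further weight each sample by the scattering Bayes factor of its residual.
This replaces $r$ by $\kappa r$ and reweights $\epsilon$, where $\kappa$ is the mean of that factor over aligned samples with wavelets, divided by its mean over samples with $N=0$.
We have not evaluated $\kappa$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

No finite list of glitch models can exhaust the ways in which detector noise departs from Gaussianity.
We have instead bounded the effect of all glitches of a given SNR at once.
The bound is optimal for errors that depend on the signal, and optimal up to the factor $\vartheta(\rho)$ in the Bayes factor for independent glitches.

Earlier work established the anti-aligned spin of GW191109 within particular noise models~\cite{Udall,Cheung}.
We find that it remains significant at the 5\% level under any model error of SNR up to $1.44$, any independent glitch of SNR up to $2$, or any independent glitch population with $\langle\rho^2\rangle\le1.17$.

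We have not shown that the LLO data meet any of these conditions, so the spin of GW191109 is not established unconditionally.
Our probabilities also refer to a single event and include no trials factor for its selection from a catalog.
On the other hand, they are worst cases over waveform models and glitch shapes, and the true probability could be much smaller.
Result~3 identifies a measurement that could close the gap: an upper limit on the mean unmodeled glitch power in the relevant LLO data.
No classification of those glitches would be needed.

Nothing in Results~1 and~2 is specific to $\chieff$.
They apply to any Bayes factor computed with a Gaussian likelihood and a fixed noise spectrum, including those for precession, eccentricity, and deviations from general relativity.
In each case, Eq.~\eqref{eq:threshold} gives the evidence needed to withstand an independent glitch that is too weak to be flagged.

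\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the lemmas}\label{app:lemmas}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\textit{Lemma 1.}
Define
\begin{equation}
k(u)=\frac{e^{\rho u-\rho^2/2}}{\sqrt{2\pi}\,u}\,,\qquad\lambda=k(a)\,,
\end{equation}
and $\alpha=\Phi(\rho-a)-\lambda e^{-a^2/2}$.
Since $\vartheta(\rho)\le\vartheta(1)<2.507$ and $b\ge36$, we have $a>2.3$.
Moreover,
\begin{equation}
\rho a-\frac{\rho^2}{2}-\Big(a-\frac12\Big)=\frac{(\rho-1)(2a-1-\rho)}{2}\ge0\,.
\end{equation}
Thus $\lambda\ge e^{a-1/2}/(\sqrt{2\pi}\,a)$.
This expression increases for $a>1$ and exceeds $1.04$ at $a=2.3$, so $\lambda\ge1$.

Let $\Delta(u)=\alpha+\lambda e^{-u^2/2}-\Phi(\rho-u)$.
Then $\Delta(a)=0$ and
\begin{equation}
\Delta'(u)=u\,e^{-u^2/2}\,[k(u)-k(a)]\,.
\end{equation}
The function $k$ decreases for $u<1/\rho$ and increases for $u>1/\rho$, and $a>1/\rho$.
On $[1/\rho,\infty)$ the minimum of $\Delta$ is therefore at $a$.
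So $\Delta\ge0$ there, and in particular $\alpha=\Delta(\infty)\ge0$.
On $(0,1/\rho]$ the derivative can change sign only from positive to negative, so the minimum is at an endpoint.
We have already treated $u=1/\rho$, and $\Delta(0)=\alpha+\lambda-\Phi(\rho)\ge0$.
This proves Eq.~\eqref{eq:tangent}.

\textit{Lemma 2.}
Translate so that $y=0$.
Let $v$ be the smaller of $\rho$ and the least nonnegative point of $S$, with $v=\rho$ if there is no such point.
In order of distance from zero, the nonnegative points are at least $v,v+\rho,\dots$, and the negative points are at most $v-\rho,v-2\rho,\dots$.
Moving each point to the corresponding value brings it no farther from zero.
By Poisson summation,
\begin{align}
\sum_{t\in S}e^{-t^2/2}&\le\sum_{j\in\mathbb Z}e^{-(v+j\rho)^2/2}\nonumber\\
&=\frac{\sqrt{2\pi}}{\rho}\sum_{l\in\mathbb Z}e^{-2\pi^2l^2/\rho^2}\cos\frac{2\pi lv}{\rho}\,.
\label{eq:poisson}
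\end{align}
The right side is largest at $v=0$, where it equals $\vartheta(\rho)$.
This proves Eq.~\eqref{eq:comb}.

Setting $v=0$ in Eq.~\eqref{eq:poisson} also shows that $\rho\,\vartheta(\rho)$ is increasing, so $\vartheta'/\vartheta\ge-1/\rho$.
At fixed $b$,
\begin{equation}
\frac{\dd(\rho-a)}{\dd\rho}=1+\frac{\vartheta'}{a\,\vartheta}\ge1-\frac{1}{a\rho}>0\,.
\end{equation}
Hence $F_b$ increases with $\rho$ over the range of Result~2.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality for signal-dependent errors}\label{app:sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The construction borrows the behavior of the random energy model near its critical point~\cite{Bovier}, and we give the argument in full.
Fix $z>z_b$, and set $\ell=\sqrt{2\ln D}$ and $K=\ell+z$.
Let $\nu_-$ be concentrated at the origin.
Let $\nu_+$ be uniform on the $D$ waveforms $Ke_j$, where the $e_j$ are orthonormal.
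When $m=Ke_j$, take $g=-\rho e_j$.
Then
\begin{equation}
\frac1{B(d)}=\frac1D\sum_{j=1}^De^{Kd_j-K^2/2}\,.
\label{eq:rem}
\end{equation}
By symmetry we may take $m=Ke_1$, so that $d_1=K-\rho+n_1$ and $d_j=n_j$ for $j\ge2$.
We now let $D\to\infty$.

The probability that any $n_j$ exceeds $\ell$ is at most $D\,\Phi(-\ell)\le1/(\sqrt{2\pi}\,\ell)$, which tends to zero.
We may therefore replace each exponential with $j\ge2$ by $Y_j$, which equals $e^{Kn_j-K^2/2}$ if $n_j\le\ell$ and zero otherwise.
Completing the square gives $\langle Y_j\rangle=\Phi(\ell-K)=\Phi(-z)$ and
\begin{equation}
\frac{\langle Y_j^2\rangle}{D}=\frac{e^{K^2}\Phi(\ell-2K)}{D}
\le\frac{e^{-z^2}}{\sqrt{2\pi}\,(\ell+2z)}\to0\,.
\end{equation}
By Chebyshev's inequality, the contribution of $j\ge2$ to Eq.~\eqref{eq:rem} converges in probability to $\Phi(-z)<1/b$.

The contribution of $j=1$ is $\exp[K(n_1+z-\rho)-z^2/2]$.
It tends to zero whenever $n_1<\rho-z$.
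Hence $\liminf\Pf\ge\Phi(\rho-z)$.
Letting $z\to z_b$ shows that Eq.~\eqref{eq:G} cannot be improved.
At $\rho=0$, the same example shows that Markov's inequality is optimal for composite hypotheses.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quadratic bound}\label{app:quadratic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We verify that $F\equiv F_{999}$ satisfies $F(\rho)\le0.003+0.04\rho^2$.
The parameter $a$ increases with $\rho$, from $3.46$ at $\rho=1$ to more than $3.71$ for $\rho\ge3$.
Result~2 therefore covers $1\le\rho\le5$.

For $\rho<1$, $F=G_{999}$ is convex and lies below its chord.
Thus $F\le0.0011+0.0173\rho\le0.003+0.04\rho^2$.

For $1\le\rho\le3.71$, $F$ is increasing.
It suffices to check that $F(\rho_2)\le0.04\rho_1^2$ on each of the following intervals $[\rho_1,\rho_2]$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$[\rho_1,\rho_2]$ & $F(\rho_2)$ at most & $0.04\rho_1^2$ at least\\ \hline\hline
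$[1,1.2]$ & 0.011 & 0.040\\
$[1.2,2]$ & 0.050 & 0.057\\
$[2,2.5]$ & 0.117 & 0.160\\
$[2.5,3]$ & 0.239 & 0.250\\
$[3,3.3]$ & 0.341 & 0.360\\
$[3.3,3.54]$ & 0.433 & 0.435\\
$[3.54,3.71]$ & 0.500 & 0.501\\ \hline
\end{tabular}
\end{center}

For $3.71\le\rho\le5$, we use the concavity of $\Phi$ on the positive axis.
Its tangent at $0.55$ gives $F\le\Phi(\rho-3.71)\le0.343\rho-0.75$.
This is below $0.04\rho^2$ because $0.343^2<4\times0.04\times0.75$.

For $\rho>5$, the claimed bound exceeds one.

\end{document}
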